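\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,algorithm}
\usepackage[noend]{algpseudocode}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\clip}{\mathcal{C}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\allowdisplaybreaks

\begin{document}
\title{Almost Linear Time Phase Retrieval from\\ a Bounded Number of Coded Diffraction Patterns}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the recovery of a signal $x\in\C^n$ from the Fourier intensities of $L$ randomly masked copies. Published guarantees for efficient algorithms with independent random masks require $L$ to grow at least like $\log n$. We give an algorithm which uses a number of random phase masks independent of $n$ and runs in time $n^{1+o(1)}$. It applies to every signal that is not approximately sparse, and it needs no bound on the largest entries. Each iteration projects a correction onto a tangent space of the rank one matrices, truncates, and trims, as in the accelerated alternating projections of \cite{CCW}. Noise of relative size $\epsilon$ leads to an error $\epsilon^{1-o(1)}$, uniformly in the dimension.
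\end{abstract}

\section{Introduction}
Phase retrieval is a basic task in X-ray imaging, microscopy and optics, where detectors record intensities but not phases. In coded diffraction imaging, the unknown $x\in\C^n$ is multiplied by known masks $d_1,\dots,d_L\in\C^n$, and one observes
\begin{equation}\label{eq:model}
y_\ell=|A_\ell x|^2+\epsilon_\ell,\qquad A_\ell=F\diag(d_\ell),\qquad 1\le \ell\le L.
\end{equation}
Here $F$ is the unitary discrete Fourier transform, the modulus is taken entrywise, and $\epsilon_\ell\in\R^n$ is noise. The goal is to find $x$ up to a global phase. Every mask costs one exposure, so $L$ should be small.

Cand\`es, Li and Soltanolkotabi \cite{CLS} proved that a semidefinite program, PhaseLift, succeeds with $O(\log^4n)$ random masks. Six masks were enough in their simulations, and they asked whether a number of patterns independent of the dimension suffices. The bound was lowered to $O(\log^2 n)$ in \cite{GKK} and recently to $O(\log n)$ in \cite{HL}. The last bound is optimal for masks with random erasures, but the matching lower bound \cite{GKK} comes from signals with one nonzero entry. It does not concern dense signals such as images. There is also a computational question. Bounded $L$ means that the data have size $O(n)$, and one would like to invert \eqref{eq:model} in about that much time, without a semidefinite program in $n^2$ variables.

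This paper answers both questions for phase masks and for all signals that are not approximately sparse. It makes two contributions. The first is an algorithm that recovers such a signal from $O(1)$ patterns in time $n^{1+o(1)}$. The number of measurements has the optimal order, and the running time is optimal up to the factor $n^{o(1)}$. The second is a noise bound for this algorithm in which the dimension does not appear. We do not settle the question of \cite{CLS} for approximately sparse signals or for masks with finitely many values.

The starting point is the method of Cai, Cai and Wei \cite{CCW} for robust PCA. They project onto a tangent space before truncating the SVD, which loses only a second order term, and they trim every iterate to keep it incoherent. With boundedly many masks we cannot show that the linearized problem is well conditioned. We show instead that, after trimming, its conditioning at distance $\delta$ from the solution is at worst $\delta^{-o(1)}$. A loss of order $\delta^2$ is then still harmless.

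\subsection{Assumptions}
For a mask with unimodular entries, all coordinate vectors produce the same pattern. Some condition on $x$ is therefore unavoidable. We use normalized norms throughout: $\|v\|_p=(\frac1n\sum_j|v_j|^p)^{1/p}$.

\paragraph{A1} \emph{The signal is fixed, $\|x\|_2=1$, and for a known $\mu\ge2$ at least $n/\mu$ entries of $x$ have modulus at least $1/\mu$.}

\medskip
The other entries are arbitrary. For example, one pixel may carry $99\%$ of the energy. If $\|x\|_1\ge\theta$, then A1 holds with $\mu=4/\theta^2$; conversely, A1 gives $\|x\|_1\ge\mu^{-2}$. So A1 says that the $\ell_1/\ell_2$ ratio of $x$ has the largest possible order. Gaussian signals satisfy it with a constant $\mu$, and so does any image with a background that is not negligible. Without noise, the normalization is free because $\|x\|_2^2$ is the mean of $y_1$.

\paragraph{A2} \emph{All mask entries are independent and uniform on the unit circle. The noise satisfies $\|\epsilon_\ell\|_\infty\le\epsilon$ for a known $\epsilon>0$, and $\epsilon_\ell$ may depend in any way on $x$ and $d_\ell$.}

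\medskip
For exact data, $\epsilon$ can be any positive number and acts as the target accuracy. The proofs use only that $F$ is unitary with all entries of modulus $n^{-1/2}$, and that $F$ and $F^*$ can be applied in $O(n\log n)$ operations. Multidimensional Fourier transforms and the Hadamard transform are therefore covered.

\subsection{Organization and Notation of the Paper}
Section~\ref{sec:alg} describes the algorithm, states its guarantees and compares them with earlier work. Section~\ref{sec:proofs} gives the proofs, and Section~\ref{sec:disc} lists what remains open.

We write $\ip uv=\frac1n\sum_j\bar u_jv_j$ and $u\otimes v=\frac1nuv^*$, so that $\|u\otimes v\|_F=\|u\|_2\|v\|_2$. The usual Euclidean norm is $|\cdot|_2$. The spectral and nuclear norms of a matrix are $\|\cdot\|$ and $\|\cdot\|_*$. The entrywise product is $\circ$, and $v\one_S$ is $v$ with the entries outside $S$ set to zero. We put $\dist(z,x)=\min_{|\omega|=1}\|z-\omega x\|_2$. The map $\clip_\tau$ projects every entry onto the disc of radius $\tau$. It is $1$-Lipschitz and satisfies
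\begin{equation}\label{eq:clip}
\|v-\clip_\tau v\|_2\le\|v\|_4^2/\tau .
\end{equation}
The letters $c,C$ denote positive absolute constants that may change from line to line. Since $\mu\ge2$, a power of $\mu$ can absorb any such constant. Running times count operations in exact arithmetic.

\section{Algorithm and Theoretical Results}\label{sec:alg}
\subsection{Proposed Algorithm}
The method has an initialization phase, which produces a unit vector $u$ called the anchor, and an iterative phase. We describe the iterative phase first. It uses the first $L_0$ patterns.

\begin{algorithm}[ht]
\caption{Trimmed tangent space iteration}\label{alg:main}
\begin{algorithmic}[1]
\State \textbf{Input:} $(A_\ell,y_\ell)_{\ell\le L_0}$; anchor $u$; tolerance $\xi>0$.
\State $z_0=u$
\For{$k=0,1,2,\dots$}
\State $r_\ell=|A_\ell z_k|^2-y_\ell$ for $\ell\le L_0$, and $f_k=\frac1{L_0}\sum_\ell\|r_\ell\|_1$
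\State \textbf{if} $f_k\le2000\,\xi$ \textbf{then return} $z_k$
\State $G_k=\frac1{L_0}\sum_\ell A_\ell^*\diag(\sign r_\ell)A_\ell$
\State $w_k\otimes w_k=\mathcal H_1\big(z_k\otimes z_k-\frac{f_k}{4}\mathcal P_{T_k}G_k\big)$
\State $z_{k+1}=\mathrm{Trim}(w_k,\,10/f_k,\,f_k^2)$
\EndFor
\end{algorithmic}
\end{algorithm}

\begin{algorithm}[ht]
\caption{$\mathrm{Trim}(w,\zeta,\theta)$}\label{alg:trim}
\begin{algorithmic}[1]
\State Find $|\alpha|\le2$ that minimizes $\|(w-\alpha u)-\clip_\zeta(w-\alpha u)\|_2^2$ up to an additive error $\theta^2$.
\State \textbf{Output:} $\alpha u+\clip_\zeta(w-\alpha u)$
\end{algorithmic}
\end{algorithm}

In Algorithm~\ref{alg:main}, $\mathcal H_1$ is the best positive semidefinite approximation of rank at most one, and $T_k=\{z_k\otimes g+g\otimes z_k:g\in\C^n\}$ is the tangent space at $z_k\otimes z_k$. If $\Pi$ is the orthogonal projector onto $\C z_k$, then
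\begin{equation}\label{eq:tangent}
\mathcal P_{T_k}G_k=\Pi G_k+G_k\Pi-\Pi G_k\Pi=z_k\otimes g_k+g_k\otimes z_k,\qquad
g_k=\frac{(I-\Pi/2)G_kz_k}{\|z_k\|_2^2}.
\end{equation}
The matrix $G_k$ can have full rank, but it is never formed. After the projection, $\mathcal H_1$ acts on a matrix whose range lies in $\mathrm{span}(z_k,g_k)$. Line 7 therefore needs $O(L_0)$ fast transforms and a $2\times2$ eigenproblem.

Algorithm~\ref{alg:trim} approximately projects onto the convex set
\[
\mathcal K(\zeta)=\{\alpha u+b:\ |\alpha|\le2,\ \|b\|_\infty\le\zeta\}.
\]
We clip around the anchor, not around zero, because $x$ may have large peaks. The level $\zeta$ rises as the residual falls. The minimization over $\alpha$ is a convex problem in the plane, which the ellipsoid method solves with $O(\log(1/\theta))$ evaluations of cost $O(n)$ \cite{Bubeck}.

For this trim to be useful, $x$ must be a multiple of $u$ plus a vector without peaks. Algorithm~\ref{alg:init} achieves this in two stages. It first finds a bounded vector $t$ that is correlated with $x$, by penalizing the coordinates on which a spectral estimate concentrates. It then applies one power step to $t$ with new masks. The error of that step has no peaks, even if $x$ has some. Section~\ref{sec:init} explains how to carry out line 5 quickly.

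\begin{algorithm}[ht]
\caption{Initialization}\label{alg:init}
\begin{algorithmic}[1]
\State \textbf{Input:} $(A_\ell,y_\ell)_{\ell\le2L_1}$; parameter $B$.
\State $Y=\frac1{L_1}\sum_{\ell\le L_1}A_\ell^*\diag(\phi(y_\ell))A_\ell$, where $\phi(s)=\min\{\max\{s,0\},B\}-1$
\State $\beta=B\log n$, and $w=0\in\R^n$
\Loop
\State \parbox[t]{.85\linewidth}{With $M=\beta(Y-\diag w)$ and $\rho=e^M/\tr e^M$, obtain $\hat\rho_j\in[\rho_{jj}/2,\,2\rho_{jj}]$ for all $j$ and a Hermitian operator $H$ with $\rho/2\preceq H^2\preceq2\rho$.}
\State $S=\{j:\hat\rho_j>B^2/n\}$
\State \textbf{if} $\sum_{j\in S}\hat\rho_j\le B^{-4}$ \textbf{then exit the loop, else} $w=w+\beta^{-1}\one_S$
\EndLoop
\State $t=\clip_{B^3}\big(\sqrt n\,(Hg)\one_{S^c}\big)$, where $g$ is a new standard complex Gaussian vector
\State $\hat x=\frac1{L_1}\sum_{L_1<\ell\le2L_1}A_\ell^*\big((y_\ell-1)\circ A_\ell t\big)$
\State \textbf{Output:} $u=\hat x/\|\hat x\|_2$
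\end{algorithmic}
\end{algorithm}

\subsection{Theoretical Guarantee}
Call a unit vector $u$ a \emph{$(\delta_0,\xi)$-anchor} if, for some $\alpha_0\in\C$,
\begin{equation}\label{eq:anchor}
x=\alpha_0u+e+e',\qquad\|e\|_4\le\delta_0/4,\qquad\|e'\|_2\le\xi\le\delta_0/4 .
\end{equation}

\begin{theorem}[Local Convergence]\label{thm:local}
There is an absolute constant $C_1$ with the following property. Assume A1, A2 and $n\ge\mu^{C_1}$, and put $\delta_0=\mu^{-C_1}$. For an integer $L_0\le\mu^{C_1}$ depending only on $\mu$, the following holds with probability at least $0.995$. For every $\xi\ge\epsilon$ and every $(\delta_0,\xi)$-anchor, the iterates of Algorithm~\ref{alg:main} satisfy
\[
\dist(z_k,x)\le\delta_0\big(1-\mu^{-C_1}e^{-\sqrt{\log n}}\big)^k .
\]
The algorithm stops after $O(\mu^{C_1}e^{\sqrt{\log n}}\log(1/\xi))$ iterations, and its output is within distance $\mu^{C_1}\xi\,e^{2\sqrt{\log(1/\xi)}}$ of $x$.
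\end{theorem}

\begin{theorem}[Guaranteed Initialization]\label{thm:init}
There is an absolute constant $C_2\ge C_1$ with the following property. Put $B=\mu^{C_2}$ and $L_1=\lceil B^{32}\rceil$. Assume A1, A2, $n\ge B^{32}$ and $\epsilon\le B^{-11}$. With probability at least $0.995$, Algorithm~\ref{alg:init} returns a $(\delta_0,B^4\epsilon)$-anchor after $\mu^Cn\log^4n$ operations.
\end{theorem}

Theorem~\ref{thm:local} holds for all anchors at once, so the two phases may share masks. Taking $\xi=B^4\epsilon$ gives the main result.

\begin{theorem}[Recovery from Boundedly Many Patterns]\label{thm:main}
Assume A1 and A2, with $n\ge\mu^C$ and $\epsilon\le\mu^{-C}$. From $L=2L_1\le\mu^C$ patterns, Algorithms~\ref{alg:init} and~\ref{alg:main} return, with probability at least $0.99$, a vector $z$ such that
\[
\dist(z,x)\le\mu^C\,\epsilon\,e^{2\sqrt{\log(1/\epsilon)}} .
\]
They use at most $\mu^C\,n\,e^{2\sqrt{\log n}}\log^2(1/\epsilon)$ operations.
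\end{theorem}

A1 can be dropped if one fixed random layer is placed in front of the masks. Cascades of this kind are studied in \cite{Hu}.

\begin{corollary}
Let $x$ be any fixed unit vector, and let $A_0$ come from one more independent mask. If the patterns are those of $A_0x$, then the conclusions of Theorem~\ref{thm:main} hold for $x$ with $\mu=400$ and probability at least $0.98$.
\end{corollary}
\begin{proof}
We have $\E\|A_0x\|_4^4\le2$, so $\|A_0x\|_4^4\le200$ with probability at least $0.99$. The Paley--Zygmund inequality then gives $n/400$ entries of modulus at least $1/2$. Recover $A_0x$ and apply $A_0^*$.
\end{proof}

\subsection{Related Work}
Table~\ref{tab} compares the guarantees for independent random masks. The earlier results in it cover all signals and use masks of nonconstant modulus. Ours covers the signals in A1 and uses phase masks, so neither contains the other. Further recent analyses in the model of \cite{CLS} treat stability and overparameterized landscapes \cite{CJWX} and the Gauss--Newton method \cite{HW}. We know of no published global guarantee for an efficient algorithm in which the number of independent random masks stays bounded.

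\begin{table}[ht]
\centering
\caption{Recovery from independent random masks.}\label{tab}
\begin{tabular}{|l|c|c|c|}
\hline
Reference & Masks & Signals & Method\\\hline\hline
\cite{CLS} & $O(\log^4n)$ & all & semidefinite program\\
\cite{WF} & $O(\log^4n)$ & all & gradient descent\\
\cite{GKK} & $O(\log^2n)$ & all & semidefinite program\\
\cite{HL} & $O(\log n)$ & all & semidefinite program\\
Theorem~\ref{thm:main} & $O(1)$ & A1 with bounded $\mu$ & iterative, time $n^{1+o(1)}$\\\hline
\end{tabular}
\end{table}

For one or two oversampled patterns with random phase masks, uniqueness is known \cite{Fann}. So is local convergence of alternating projections \cite{CFL}, but without a guarantee that the initial point lies in the basin of attraction. A few specially designed masks also determine generic signals \cite{CESV}. That construction relies on exact relations between the masks, which independent masks do not have.

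Several ingredients are borrowed. The combination of tangent space projection, truncation and trimming comes from \cite{CCW}, which builds on \cite{Van,WCCL}. Tangent space methods were applied to Gaussian phase retrieval in \cite{CW}. The $\ell_1$ residual, its sharpness and the Polyak step size appear in \cite{DR,DDP}, where sharpness holds with a fixed constant. We also use the division into compressible and incompressible vectors \cite{RV1}, decoupling for small ball probabilities \cite{CTV}, and Maurey's empirical method as in \cite{RV2}. The initialization uses matrix multiplicative weights \cite{AK} and Grothendieck's inequality in the manner of \cite{GV}. The main new steps are the scale dependent sharpness bound of Lemma~\ref{lem:sharp} and the construction of an anchor whose error has no peaks.

\section{Proofs}\label{sec:proofs}
We use the following known facts.
\begin{itemize}
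\item[(F1)] If the $d_j$ are independent uniform phases, then $\sum_j\gamma_jd_j$ is rotation invariant and $\E|\sum_j\gamma_jd_j|^{2p}\le p!\,|\gamma|_2^{2p}$ for integers $p\ge1$. A polynomial $P$ of degree at most $3$ in the $d_j$ and $\bar d_j$ satisfies $\E|P|^4\le C(\E|P|^2)^2$ \cite{Weissler}.
\item[(F2)] Let $\Phi$ be a complex function of $L$ masks that is $\Lambda$-Lipschitz for the metric $(\frac1L\sum_\ell\|d_\ell-\tilde d_\ell\|_2^2)^{1/2}$. Then $\Prob(|\Phi-\E\Phi|>s\Lambda)\le4e^{-cnLs^2}$. This remains true if some mask entries are frozen. It follows from Gaussian concentration \cite{Ledoux}, because a uniform phase is a Lipschitz image of a Gaussian variable.
\item[(F3)] (Grothendieck \cite{Pisier}.) If $X\succeq0$ and $X_{jj}\le D/n$ for all $j$, then every matrix $M$ satisfies $|\tr(XM)|\le2D\max\{|\ip p{Mq}|:\|p\|_\infty,\|q\|_\infty\le1\}$.
\item[(F4)] (Golden--Thompson \cite{Bhatia}.) For Hermitian matrices, $\tr e^{M+M'}\le\tr(e^Me^{M'})$.
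\end{itemize}

\subsection{Proof of Theorem~\ref{thm:local}}
For a mask with matrix $A$, let $Q(h)=\re(\overline{Ax}\circ Ah)$, and write $Q_\ell$ when $A=A_\ell$. This map is real linear, and $\|Q(h)\|_1\le\|h\|_2$. Most of the work is a lower bound for
\[
N(h)=\max_{\ell\le L_0}\|Q_\ell(h)\|_1 .
\]
Call $h$ \emph{$(s,t)$-compressible} if $\|h-\gamma x-v\|_2\le t$ for some $\gamma\in\C$ and some $v$ with at most $s$ nonzero entries. The proof has three parts.
\begin{itemize}
\item Incompressible directions are handled by small ball estimates (Lemmas~\ref{lem:linear}--\ref{lem:levels}).
\item A compressible direction is handled once its spectrum is spread out, which trimming ensures (Lemmas~\ref{lem:maurey}--\ref{lem:sparse}).
\item The resulting sharpness bound outweighs the losses from truncating and trimming (Lemmas~\ref{lem:sharp}--\ref{lem:step}).
\end{itemize}
At most $n/(4\mu^2)$ entries of $x$ exceed $2\mu$ in modulus. Hence $E=\{j:1/\mu\le|x_j|\le2\mu\}$ has at least $3n/(4\mu)$ elements. Fix disjoint sets $I_1,I_2,I_3\subset E$, each of size at least $n/(8\mu)$.

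\begin{lemma}\label{lem:linear}
Suppose $M\in\C^{n\times n}$ has at least $m>0$ singular values that are at least $\sigma\in(0,1]$. Let $v\in\R^n$ and $0<\nu\le c_0(\sigma m/n)^{12}$, where $c_0$ is a small absolute constant. For a random mask $d$, with probability at least $1-\nu^{m/20}$, more than $m/2$ entries of $\re(Md)-v$ exceed $\nu$ in modulus. In that case $\|\re(Md)-v\|_1>\nu^2$.
\end{lemma}
\begin{proof}
Fix a set $T$ with $|T|\le m/2$, and let $\pi$ be the probability that all entries outside $T$ have modulus at most $\nu$. Put $m'=\lceil m/2\rceil$. The matrix $M'$ obtained by deleting the rows in $T$ has $m'$ singular values at least $\sigma$. The real linear map $d\mapsto\re(M'd)$ on $\R^{2n}$ has Gram matrix $\re(M'M'^*)\succeq M'M'^*/2$. So it has $m'$ singular values at least $\sigma/\sqrt2$. The event therefore implies
\[
|Od-v'|_2\le\varrho:=\sqrt{2n}\,\nu/\sigma
\]
for a fixed $v'$ and a fixed real $m'\times2n$ matrix $O$ with orthonormal rows.

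Let $D$ be the sum of five independent copies of $d$. Then $\pi^5\le\Prob(|OD-5v'|_2\le5\varrho)$. The entries of $D$ are independent and have modulus at most $5$. They have a bounded density on $\C$, because their characteristic function $J_0(|\cdot|)^5=O(|\cdot|^{-5/2})$ is integrable on the plane.

By the Cauchy--Binet formula, $O$ has an $m'\times m'$ minor of modulus at least $(m'/2en)^{m'/2}$. Its columns involve at most $m'$ entries of $D$. Condition on the other entries. Integrate first over the $m'$ selected real coordinates, and then over their unselected partners, which range over $[-5,5]$. A ball of radius $5\varrho$ in $\R^{m'}$ has volume at most $(C\varrho/\sqrt{m'})^{m'}$, so
\[
\pi^5\le\Big(\frac{C\nu n}{\sigma m'}\Big)^{m'}\le\Big(\frac{2C\nu n}{\sigma m}\Big)^{m/2}.
\]
There are at most $(2en/m)^{m/2}$ sets $T$. The total probability is thus at most $(C\nu\sigma^{-1}(n/m)^6)^{m/10}\le\nu^{m/20}$. The last claim holds because $m/(2n)\ge\nu$.
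\end{proof}

\begin{lemma}\label{lem:bilinear}
There is an absolute constant $a\ge2$ with the following property. Let $s\ge\mu^5$ and $0<t\le s/n\le1/(16\mu)$. If a fixed vector $h$ is not $(s,t)$-compressible and $0<\nu\le t^a$, then
\[
\Prob(\|Q(h)\|_1\le\nu)\le\nu^{s/(a\mu^5)} .
\]
\end{lemma}
\begin{proof}
\emph{Choice of a partition.} Put $\kappa_j=1+|x_j|$ and $t'=t/(10\mu)$. We claim that one of $I=I_1$ and $I=I_2$ satisfies
\begin{equation}\label{eq:far}
\#\{j\notin I:|h_j+\omega x_j|>t'\kappa_j\}>s/2\qquad\text{for all }\omega\in\C .
\end{equation}
Suppose this fails for $I_1$ at $\omega_1$ and for $I_2$ at $\omega_2$. The two exceptional sets contain at most $s<|I_3|$ indices in total, so some $j\in I_3$ avoids both. Since $\kappa_j\le2\mu|x_j|$ on $I_3$, we get $|\omega_1-\omega_2|\le4\mu t'$. Every index lies outside $I_1$ or outside $I_2$. Hence $|h_j+\omega_1x_j|\le5\mu t'\kappa_j$ for all but at most $s$ indices. As $\|\kappa\|_2\le2$, the vector $h$ is $(s,t)$-compressible, a contradiction.

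\emph{Decoupling.} Let $d'$ agree with $d$ outside $I$ and be an independent copy on $I$. Let $Q'$ be the corresponding map. By the Cauchy--Schwarz inequality,
\[
\Prob(\|Q(h)\|_1\le\nu)^2\le\Prob(\|Q(h)-Q'(h)\|_1\le2\nu).
\]
Put $\alpha=F((d-d')\circ x)$ and $\beta=F((d-d')\circ h)$. Given the entries of $d$ and $d'$ on $I$, the difference $Q(h)-Q'(h)$ equals $\re(Md)$ plus a fixed vector. The columns of $M$ in $I$ vanish, and
\[
M_{kj}=F_{kj}(\bar\alpha_kh_j+\bar\beta_kx_j),\qquad j\notin I .
\]
Let $\tau=\nu^{1/100}$, $m_1=n/(8\mu)$ and $\mathcal G=\{k:|\alpha_k|>\tau\}$. The matrix $F\diag(x\one_I)$ has $m_1$ singular values at least $1/\mu$. For large $a$, Lemma~\ref{lem:linear}, applied given $d'$, shows that $|\mathcal G|\ge n/(16\mu)$ with probability at least $1-\tau^{m_1/20}$. Assume that this happens.

\emph{Singular values of $M$.} Put $s'=\lceil s/2\rceil$, so that $|I_3|\ge2s'$. Let $\varrho(\omega)$ be the $s'$-th largest of the numbers $|h_j+\omega x_j|/\kappa_j$, $j\notin I$. This function is continuous and tends to infinity with $|\omega|$. It attains its minimum $\varrho$ at some $\omega_0$, and $\varrho\ge t'$ by \eqref{eq:far}. For $k\in\mathcal G$ and $j\notin I$, define
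\[
p_j=\frac{h_j+\omega_0x_j}{\varrho\kappa_j},\qquad q_j=\frac{x_j}{\kappa_j},\qquad
\theta_k=\frac{\bar\beta_k/\bar\alpha_k-\omega_0}{\varrho},\qquad
W_{kj}=\frac{F_{kj}(p_j+\theta_kq_j)}{(1+|\theta_k|)(1+|p_j|)} .
\]
The matrix $W$ is a sum of two submatrices of $F$, each multiplied on both sides by diagonal contractions. So $\|W\|\le2$. We claim that each row of $W$ has $s'$ entries of modulus at least $n^{-1/2}/(25\mu^2)$.
\begin{itemize}
\item Let $|\theta_k|\le4\mu$. By the minimality of $\varrho$, there are $s'$ indices with $|p_j+\theta_kq_j|\ge1$. For these, $1+|p_j|\le5\mu|p_j+\theta_kq_j|$. Also $1+|\theta_k|\le5\mu$.
\item Let $|\theta_k|>4\mu$. Fewer than $s'$ indices have $|p_j|>1$, so $s'$ indices of $I_3$ have $|p_j|\le1$. For these, $|q_j|\ge1/(2\mu)$, and hence $|p_j+\theta_kq_j|\ge(1+|\theta_k|)/(5\mu)$.
\end{itemize}
Thus $\|W\|_F^2\ge|\mathcal G|\,b$ with $b=cs/(\mu^4n)$. The singular values below $\sqrt{b/2}$ contribute at most $|\mathcal G|b/2$ to this sum, and each other one contributes at most $4$. So at least $|\mathcal G|b/8$ singular values are at least $\sqrt{b/2}$.

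The corresponding submatrix of $M$ is obtained from $W$ by scaling rows by factors of modulus at least $\tau\varrho$ and columns by factors at least $1$. Hence $M$ has $m=cs/\mu^5$ singular values at least $\sigma=c\tau t\mu^{-3}\sqrt{s/n}$.

\emph{Conclusion.} Since $1/\mu\ge t$ and $s/n\ge t$, we have $\sigma m/n\ge c\tau t^{11}$. Since also $t\le1/32$, Lemma~\ref{lem:linear} applies with threshold $\sqrt{2\nu}$ when $a$ is large. It gives
\[
\Prob(\|Q(h)\|_1\le\nu)^2\le\tau^{m_1/20}+(2\nu)^{m/40}\le2\nu^{cs/\mu^5}.
\]
Because $s\ge\mu^5$ and $\nu\le32^{-a}$, the right side is at most $\nu^{2s/(a\mu^5)}$ for large $a$.
\end{proof}

From now on let
\[
b=a+1,\qquad K=\mu^{C_0},\qquad L_0=\lceil11aK\mu^5\rceil ,
\]
where $C_0\ge5$ is a large absolute constant that will be fixed in Lemma~\ref{lem:sharp}.

\begin{lemma}\label{lem:levels}
Let $J\ge1$ be an integer and $\eta=K^{-J}$, with $\eta n\ge\mu^5$. With probability at least $1-Je^{-\eta n}$, every unit vector $h$ that is not $(\eta n,\eta)$-compressible satisfies $N(h)\ge\eta^{b^J}$.
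\end{lemma}
\begin{proof}
For $0\le i\le J$ put $s_i=nK^{-i}$ and $t_i=\eta^{b^{J-i}}$. For $i\ge1$, let $\mathcal S_i$ be the set of unit vectors that are $(s_{i-1},t_{i-1})$-compressible but not $(s_i,t_i)$-compressible. Every vector is $(s_0,t_0)$-compressible, so these sets cover all the vectors in question.

Fix $i$ and put $s=s_{i-1}$ and $\nu=5t_{i-1}\le t_i^a$. Each point of $\mathcal S_i$ is within $t_{i-1}$ of the unit ball of one of at most $(en/s)^s$ subspaces. These have real dimension at most $2s+2\le4s$. So $\mathcal S_i$ has a $4t_{i-1}$-net, contained in $\mathcal S_i$, of size at most
\[
(en/s)^s(3/t_{i-1})^{4s}\le\nu^{-10s}.
\]
By Lemma~\ref{lem:bilinear} and the independence of the masks, a given net point has $N\le\nu$ with probability at most $\nu^{L_0s_i/(a\mu^5)}\le\nu^{11s}$. So, except with probability $\nu^s\le e^{-\eta n}$, all net points have $N>5t_{i-1}$. Since $N$ is $1$-Lipschitz, $N\ge t_{i-1}\ge t_0$ on $\mathcal S_i$.
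\end{proof}

The next lemma is an uncertainty principle for two masks. Its logarithmic factor depends on the scale $p$ and not on $n$.

\begin{lemma}\label{lem:maurey}
With probability at least $1-1/n$, the following holds for all $h\in\C^n$ and $p\in(0,1)$. Put $\sigma=\max\{\|A_1h\|_1,\|A_2h\|_1\}$, and let $T$ index the $\lfloor pn\rfloor$ largest entries of $h$. Then
\[
\|h\one_{T^c}\|_2\le C\sigma\log^{3/2}(e/p).
\]
\end{lemma}
\begin{proof}
Let $h_m^*$ be the $m$-th largest modulus of an entry of $h$, and put $\Gamma=\log(en/m)$. It suffices to show
\begin{equation}\label{eq:weak}
h^*_m\le C\sigma\,\Gamma\sqrt{n/m}\qquad(1\le m\le n),
\end{equation}
since the lemma follows by squaring and summing over $m>pn$.

Scale $h$ so that $2\sigma\sqrt n=1$. Let $\mathcal D$ consist of the columns of $\sqrt nF^*$ multiplied by $\pm1$ and $\pm i$. These are $4n$ vectors with unimodular entries. Both $U=d_1\circ h=F^*A_1h$ and $V=d_2\circ h=F^*A_2h$ lie in the convex hull of $\mathcal D$. In particular $h_m^*\le1$, which proves \eqref{eq:weak} for $m\le C\log n$.

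For larger $m$, put $M=\lfloor c_1m/\Gamma\rfloor\ge1$ and $\delta=5\sqrt{\Gamma/M}$. If $c_1$ is a small constant, the number of averages of $M$ elements of $\mathcal D$ is at most $(5en/M)^M\le e^{m/100}$. Sample $M$ elements according to the convex combination representing $U$. By Hoeffding's inequality, their average differs from $U$ by more than $\delta$ in a given entry with probability at most $4e^{-M\delta^2/4}\le m/(20n)$. The same is true for $V$. So there are averages $\tilde U,\tilde V$ that are within $\delta$ of $U,V$ outside a common set of at most $m/10$ entries.

Suppose $h_m^*>20\delta$. Then $S=\{j:|\tilde U_j|\ge19\delta\}$ has at least $0.9m$ elements. We have $V_j=\omega_jU_j$, where the $\omega_j=(d_2)_j/(d_1)_j$ are independent uniform phases. Therefore
\[
|\omega_j-\tilde V_j/\tilde U_j|\le2/19\quad\text{for at least }\tfrac89|S|\text{ indices }j\in S .
\]
For a fixed pair $(\tilde U,\tilde V)$, each inequality has probability at most $1/16$. The displayed event thus has probability at most $2^{|S|}16^{-8|S|/9}\le e^{-m}$. A union bound over the $e^{m/50}$ pairs and over all $m>C\log n$ excludes it, except with probability $1/n$. Hence $h_m^*\le20\delta\le C\Gamma/\sqrt m$, which is \eqref{eq:weak}.
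\end{proof}

Write $\|h\|_{4,x}=\min_{\gamma\in\C}\|h-\gamma x\|_4$.

\begin{lemma}\label{lem:spread}
With probability at least $0.999$, for all $R\ge1$, every unit vector $v$ with $\|v\|_{4,x}\le R$ satisfies
\[
\max\{\|A_1v\|_1,\|A_2v\|_1\}\ge c\log^{-5/2}(eR).
\]
\end{lemma}
\begin{proof}
For integers $i\ge1$, let $S_i=\{j:|x_j|>e^{4i}\}$ and $x^{(i)}=x\one_{S_i}$. By (F1) and Markov's inequality, with probability at least $0.9995$ we have $\|A_1x^{(i)}\|_4^4\le Ci^2\|x^{(i)}\|_2^4$ for all $i$. H\"older's inequality then gives $\|A_1x^{(i)}\|_1\ge(c/i)\|x^{(i)}\|_2$. Assume this and the event of Lemma~\ref{lem:maurey}.

Let $\sigma$ be the maximum in the statement. Take $i=\max\{i_0,\lceil\log R\rceil\}$ for a large constant $i_0$. Write $v=\gamma x+q$ with $\|q\|_4\le R$, so that $|\gamma|\le2R$. Then
\[
v=\gamma x^{(i)}+q',\qquad q'=q+\gamma x\one_{S_i^c},\qquad\|q'\|_4\le R+2Re^{2i}\le3e^{3i}.
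\]
On $S_i$, which has at most $e^{-8i}n$ elements, $q'$ equals $q$ and has norm at most $e^{-i}$. Outside $S_i$, it equals $v$. Apply Lemma~\ref{lem:maurey} to $v$ with $p=e^{-16i}$, and use $\|q'\one_T\|_2\le p^{1/4}\|q'\|_4$. This yields
\[
\|q'\|_2\le4e^{-i}+C\sigma i^{3/2}.
\]
On the other hand,
\[
\sigma\ge\|A_1\gamma x^{(i)}\|_1-\|q'\|_2\ge(c/i)(1-\|q'\|_2)-\|q'\|_2\ge c/i-2\|q'\|_2 .
\]
For large $i_0$, these two inequalities give $\sigma\ge c\,i^{-5/2}$.
\end{proof}

\begin{lemma}\label{lem:sparse}
Let $1/n\le\eta\le1/(4\mu)$ and $n\ge16\mu^5$. For one mask, the following holds with probability at least $1-e^{-\eta n}$. For all $\gamma\in[-1,1]$ and all $v$ with $\|v\|_2\le1$ and at most $\eta n$ nonzero entries,
\[
\|Q(\gamma x+v)\|_1\ge c\mu^{-3}(|\gamma|+\|Av\|_1)-C\mu\eta^{1/3}.
\]
\end{lemma}
\begin{proof}
Fix $(\gamma,v)$ and let $E'=E\setminus\mathrm{supp}(v)$, so that $|E'|\ge n/(2\mu)$. Condition on the mask outside $E'$. Then $Av$ is fixed, and $Ax=g^0+g$, where $g=A(x\one_{E'})$ is random and $g^0$ is fixed with $\|g^0\|_2\le1$. Put $\theta^2=\|x\one_{E'}\|_2^2\ge1/(2\mu^3)$. The $k$-th entry of $Q(\gamma x+v)$ is
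\[
X_k=\gamma|g_k|^2+\re(\bar g_k\beta_k)+c_k,\qquad\beta=Av+2\gamma g^0,
\]
with $c_k$ fixed. Since $g_k$ and $-g_k$ have the same law, $\E|X_k|$ is at least both $\E|\re(\bar g_k\beta_k)|$ and $\E\big|\gamma|g_k|^2+c_k\big|$.

A centered real variable $Z$ satisfies $2\,\E|Z+c'|\ge\E|Z|\ge(\E Z^2)^{3/2}/(\E Z^4)^{1/2}$ for every constant $c'$. Moreover,
\[
\mathrm{Var}\,|g_k|^2=\theta^4-n^{-2}\sum_{j\in E'}|x_j|^4\ge\theta^4-4\mu^2\theta^2/n\ge\theta^4/2 .
\]
With (F1), this gives $\E|X_k|\ge c\,\theta^2(|\beta_k|+3|\gamma|)$. Averaging over $k$ and using $\|\beta\|_1\ge\|Av\|_1-2|\gamma|$, we obtain
\[
\E\|X\|_1\ge c\mu^{-3}(|\gamma|+\|Av\|_1).
\]
Since $|x_j|\le2\mu$ on $E'$, the function $\|X\|_1$ is $6\mu$-Lipschitz in the remaining mask entries. By (F2), it falls more than $C\mu\eta^{1/3}$ below its mean with probability at most $4e^{-C'\eta^{2/3}n}$. Here $C'$ can be made as large as we like by increasing $C$.

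The pairs $(\gamma,v)$ have an $\eta$-net of size at most $e^{C\eta n\log(1/\eta)}\le e^{C''\eta^{2/3}n}$. Both sides of the claimed inequality are Lipschitz in $(\gamma,v)$ with an absolute constant. A union bound finishes the proof.
\end{proof}

\begin{lemma}[Sharpness]\label{lem:sharp}
There is an absolute constant $C_3$ such that the following holds with probability at least $0.995$ when $n\ge\mu^C$. For all $R\ge1$ and all $h$ with $\im\ip xh=0$ and $\|h\|_{4,x}\le R\|h\|_2$,
\[
\bar N(h):=\frac1{L_0}\sum_{\ell\le L_0}\|Q_\ell(h)\|_1\ge\lambda(R)\|h\|_2,\qquad
\lambda(R):=\mu^{-C_3}e^{-\sqrt{\log R}} .
\]
The hypothesis on $\|h\|_{4,x}$ always holds for $R=n^{1/4}$.
\end{lemma}
\begin{proof}
The last sentence follows from $\|h\|_4\le n^{1/4}\|h\|_2$. So we may assume $R\le n^{1/4}$ and $\|h\|_2=1$. Put
\[
r=\log(eR),\qquad J=1+\lceil8\log r/\log K\rceil,\qquad\eta=K^{-J}.
\]
Then $K^{-2}r^{-8}\le\eta\le K^{-1}r^{-8}$. Only $O(\log\log n)$ values of $J$ occur, and $\eta n\ge\sqrt n\ge\mu^5$ for each of them. With probability at least $0.995$, Lemma~\ref{lem:spread} holds, Lemma~\ref{lem:levels} holds for all these $J$, and Lemma~\ref{lem:sparse} holds for all these $J$ and the first two masks. We claim that $N(h)\ge\eta^{b^J}$ on this event.

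By Lemma~\ref{lem:levels}, we need only consider $h=\gamma x+v+e$, where $v$ is supported on a set $S$ with $|S|\le\eta n$ and $\|e\|_2\le\eta$. We may assume that $e$ vanishes on $S$. Since $\|x\one_{E\setminus S}\|_2\ge\mu^{-2}$, we have $|\gamma|\le2\mu^2$ and $\|v\|_2\le4\mu^2$. Note that $Q(ix)=0$. Applying Lemma~\ref{lem:sparse} to $(\re\gamma,v)/(4\mu^2)$ gives
\[
N(h)\ge c\mu^{-3}\Big(|\re\gamma|+\max_{\ell\le2}\|A_\ell(h-\gamma x)\|_1\Big)-C\mu^3\eta^{1/3}.
\]
Because $\im\ip xh=0$, we have $\|h-\gamma x\|_2\ge1-|\re\gamma|$. Either $|\re\gamma|\ge1/2$, or Lemma~\ref{lem:spread} applies to the normalization of $h-\gamma x$ with parameter $2R$. In both cases the bracket is at least $cr^{-5/2}$. For large $C_0$ we conclude that
\[
N(h)\ge c\mu^{-3}r^{-5/2}-C\mu^3K^{-1/3}r^{-8/3}\ge\eta ,
\]
which proves the claim.

It remains to estimate $\eta^{b^J}$. Put $D=8\log(2b)$, and take $C_0$ so large that $\log K\ge4D$. Then
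\[
\log(1/\eta^{b^J})\le(2b)^J\log K\le4b^2\,r^{D/\log K}\log K .
\]
If $r\le K$, this is at most $4b^2e^D\log K$. If $r>K$, it is at most $4b^2r^{1/4}\log r\le\sqrt r+C$. Hence $N(h)\ge\mu^{-C}e^{-\sqrt{\log R}}$. Finally, $\bar N\ge N/L_0$.
\end{proof}

\begin{lemma}\label{lem:trim}
Let $u$ satisfy \eqref{eq:anchor} with $\delta_0\le1$, and let $w^*$ be the projection of $w$ onto $\mathcal K(\zeta)$. Then $\mathrm{Trim}(w,\zeta,\theta)$ lies in $\mathcal K(\zeta)$ and is within $\theta$ of $w^*$. Moreover,
\[
\dist(w^*,x)^2\le\dist(w,x)^2+(1/\zeta+\xi)^2 .
\]
\end{lemma}
\begin{proof}
The output $z$ lies in $\mathcal K(\zeta)$ and satisfies $\|w-z\|_2^2\le\|w-w^*\|_2^2+\theta^2$. By convexity, $\|z-w^*\|_2\le\theta$.

The set $\mathcal K(\zeta)$ is invariant under global phases, so we may assume $\dist(w,x)=\|w-x\|_2$. By \eqref{eq:clip}, the point $p=\alpha_0u+\clip_\zeta e$ of $\mathcal K(\zeta)$ is within $\varrho=1/\zeta+\xi$ of $x$. Since $\re\ip{w-w^*}{w^*-p}\ge0$,
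\[
\|w-x\|_2^2\ge\|w^*-x\|_2^2+\|w-w^*\|_2^2-2\varrho\|w-w^*\|_2\ge\|w^*-x\|_2^2-\varrho^2 .\qedhere
\]
\end{proof}

Choose $C_1$ so large that $\delta_0\le10^{-6}$ and $\lambda(4\delta^{-3})\ge\delta^{1/2}$ for all $0<\delta\le\delta_0$.

\begin{lemma}\label{lem:step}
Assume the event of Lemma~\ref{lem:sharp}, condition \eqref{eq:anchor} and $\xi\ge\epsilon$. Suppose that $0<\delta:=\dist(z_k,x)\le\delta_0$ and $z_k\in\mathcal K(\delta^{-2})$. Put $\lambda_*=\max\{\lambda(4\delta^{-3}),\lambda(n^{1/4})\}$. Then
\begin{equation}\label{eq:res}
\lambda_*\delta\le f_k+13\xi .
\end{equation}
If $f_k>2000\xi$, then $f_k\le3\delta$, $z_{k+1}\in\mathcal K(\delta^{-2})$ and
\[
\dist(z_{k+1},x)^2\le\delta^2-f_k^2/25 .
\]
\end{lemma}
\begin{proof}
We drop the index $k$. Choose the phase of $x$ so that $h=z-x$ has $\|h\|_2=\delta$ and $\im\ip xh=0$. The residuals are
\begin{equation}\label{eq:expand}
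r_\ell=2Q_\ell(h)+|A_\ell h|^2-\epsilon_\ell,\qquad\text{and}\quad\big\||A_\ell h|^2\big\|_1=\delta^2 .
\end{equation}

\emph{The residual bound.} Inequality \eqref{eq:res} is trivial if $\delta\le6\xi$, so let $\delta>6\xi$. Substitute $u=(x-e-e')/\alpha_0$ into $z\in\mathcal K(\delta^{-2})$, and use $|\alpha_0|\ge2/3$. This gives
\[
h=\gamma x+q+q',\qquad\|q\|_4\le2\delta^{-2},\qquad\|q'\|_2\le3\xi .
\]
After changing $\gamma$, we may assume $\im\ip x{q'}=0$. Lemma~\ref{lem:sharp} applies to $h-q'$, whose norm is at least $\delta-3\xi\ge\delta/2$. Thus $\bar N(h)\ge\lambda_*\delta-6\xi$. By \eqref{eq:expand}, $f\ge2\lambda_*\delta-\delta^2-13\xi$. This implies \eqref{eq:res}, since $\lambda_*\ge\delta^{1/2}\ge\delta$.

Now let $f>2000\xi$. From \eqref{eq:res} and \eqref{eq:expand},
\[
0.99\,\delta^{3/2}\le0.99\,\lambda_*\delta\le f\le3\delta,\qquad\xi+\delta^2\le0.002f .
\]

\emph{The tangent step.} We have $\|G\|\le1$, and
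\[
2\re\ip{Gz}h-\ip h{Gh}=\ip z{Gz}-\ip x{Gx}\ge f-\xi .
\]
The mean of $r_\ell+\epsilon_\ell$ is $\|z\|_2^2-1$ for every $\ell$. Hence $2|\re\ip zh|=\big|\|z\|_2^2-1+\delta^2\big|\le f+\xi+\delta^2$. By \eqref{eq:tangent},
\[
\|z\|_2^2\,\re\ip gh=\re\ip{Gz}h-\frac{\ip z{Gz}}{2\|z\|_2^2}\re\ip zh
\ge\frac f4-\frac34(\xi+\delta^2)\ge0.248f .
\]
Also $\|g\|_2\le1/\|z\|_2$ and $|\|z\|_2-1|\le10^{-6}$. So $p=z-\frac f4g$ satisfies
\[
\|p-x\|_2^2\le\delta^2-0.12f^2+0.063f^2=\delta^2-0.057f^2 .
\]

\emph{The truncation.} The argument of $\mathcal H_1$ equals $p\otimes p-\frac{f^2}{16}g\otimes g$. By the optimality of $w$, we get $\|w\otimes w-p\otimes p\|_F\le f^2\|g\|_2^2/8$. If the phase of $w$ is chosen so that $\ip wp\ge0$, then
\[
\|w\otimes w-p\otimes p\|_F^2\ge\tfrac12\|w-p\|_2^2\|w+p\|_2^2\ge\tfrac12\|w-p\|_2^2\|p\|_2^2 .
\]
Hence $\dist(w,p)\le f^2$.

\emph{The trim.} With $\zeta=10/f$, the projection in Lemma~\ref{lem:trim} adds at most $(0.11f)^2$ to the squared distance. The truncation and the inexactness of the trim each move the point by at most $f^2$, so each adds at most $3\delta f^2$. In total,
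\[
\dist(z_{k+1},x)^2\le\delta^2-(0.057-0.0121-6\delta)f^2\le\delta^2-f^2/25 .
\]
Finally, $\zeta\le11\delta^{-3/2}\le\delta^{-2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Work on the event of Lemma~\ref{lem:sharp}, and put $\delta_k=\dist(z_k,x)$ for $k\ge1$. We show by induction that the iterates satisfy the hypotheses of Lemma~\ref{lem:step}. If an iterate equals $x$ up to a phase, then $f_k\le\xi$ and the algorithm stops there.

\textbf{Base case.} By \eqref{eq:anchor}, $\dist(u,x)\le\delta_0$, and $u$ lies in every $\mathcal K(\zeta)$.

\textbf{Induction step.} If the algorithm does not stop at step $k$, Lemma~\ref{lem:step} shows that the distance decreases. Hence $z_{k+1}\in\mathcal K(\delta_{k+1}^{-2})$. Since $f_k\ge0.99\lambda(n^{1/4})\dist(z_k,x)$, the distance shrinks at least by the factor
\[
1-\lambda(n^{1/4})^2/60=1-\tfrac1{60}\mu^{-2C_3}e^{-\sqrt{\log n}} .
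\]
This proves the rate. It also bounds the number of iterations, because $2000\xi<3\dist(z_k,x)$ as long as the algorithm continues.

Let $\delta$ be the error of the output. By \eqref{eq:res}, $\lambda(4\delta^{-3})\delta\le2013\xi$. Either $\delta\le\xi$, or
\[
\delta\le2013\,\xi/\lambda(4\xi^{-3})\le C\mu^{C_3}\xi\,e^{2\sqrt{\log(1/\xi)}} .
\]
The theorem follows for large $C_1$.
\end{proof}

Each iteration costs $O(L_0n\log n+n\log(1/\xi))$ operations. Together with Theorem~\ref{thm:init}, this gives the running time in Theorem~\ref{thm:main}.

\subsection{Proof of Theorem~\ref{thm:init}}\label{sec:init}
We first show that $Y$ acts like $x\otimes x$ on bounded vectors. Note that $\|Y\|\le B$.

\begin{lemma}\label{lem:Y}
Under the hypotheses of Theorem~\ref{thm:init}, with probability at least $0.999$,
\[
|\ip p{(Y-x\otimes x)q}|\le CB^{-3}\qquad\text{whenever }\|p\|_\infty,\|q\|_\infty\le1 .
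\]
\end{lemma}
\begin{proof}
Let $S=\{j:|x_j|>B^4\}$, so that $|S|\le B^{-8}n$. Setting $p$ and $q$ to zero on $S$ changes the left side by at most $4B^{-3}$. By convexity, and at the cost of a factor $2$, we may then assume that their other entries lie in $\{\pm1,\pm i\}$. There are at most $16^n$ such pairs.

Put $g_\ell=A_\ell(x\one_S)$. By (F1), $\frac1{L_1}\sum_\ell\|g_\ell\|_8^8\le C$ with probability at least $0.9995$. Condition on the mask entries in $S$, and assume this bound. Fix $p,q$ and let $\tau=B^4$. Define
\begin{align*}
\Phi_0&=\frac1{L_1}\sum_\ell\ip{A_\ell p}{\phi(|A_\ell x|^2)\circ A_\ell q},\qquad
\Phi=\frac1{L_1}\sum_\ell\ip{\clip_\tau A_\ell p}{\phi(|A_\ell x|^2)\circ\clip_\tau A_\ell q},\\
\Psi&=\frac1{L_1}\sum_\ell\big(\|A_\ell p-\clip_\tau A_\ell p\|_2+\|A_\ell q-\clip_\tau A_\ell q\|_2\big).
\end{align*}
Then $|\Phi_0-\Phi|\le B\Psi$ and $|\ip p{Yq}-\Phi|\le B\Psi+\tau^2\epsilon$. By \eqref{eq:clip} and (F1), $\E\Psi\le C/\tau$.

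In the remaining mask entries, $\Psi$ is $2$-Lipschitz and $\Phi$ is $CB^{13}$-Lipschitz. The second claim uses $|x_j|\le B^4$ outside $S$, and the fact that $s\mapsto\phi(|s|^2)$ is $2\sqrt B$-Lipschitz on $\C$. Apply (F2) with deviation $C/\sqrt{L_1}\le CB^{-16}$. Except with probability $e^{-n}$, all $16^n$ pairs satisfy
\[
|\ip p{Yq}-\E\Phi_0|\le CB^{-3}.
\]

It remains to compute $\E\Phi_0$. Expanding fourth moments gives, for each $\ell$ and $k$,
\begin{multline*}
\E\,|(A_\ell x)_k|^2\,\overline{(A_\ell p)_k}\,(A_\ell q)_k\\
=\big(|(g_\ell)_k|^2+\|x\one_{S^c}\|_2^2\big)\ip pq+\ip px\ip xq-\frac1{n^2}\sum_j|x_j|^2\bar p_jq_j .
\end{multline*}
The bracket has average $1$ over $k$, and the last term has modulus at most $1/n$. So if $\phi(s)$ were $s-1$, the mean of $\Phi_0$ would be within $1/n$ of $\ip px\ip xq$. For $s\ge0$ we have $|\phi(s)-(s-1)|\le s^4/B^3$. By (F1), the resulting change in the mean is at most
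\[
CB^{-3}\Big(1+\frac1{L_1}\sum_\ell\|g_\ell\|_8^8\Big)\le CB^{-3}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:init}]
Assume the event of Lemma~\ref{lem:Y}. We take $C_2$ as large as the steps below require.

(i) \emph{The loop ends quickly.} Let $Z(w)=\tr e^{\beta(Y-\diag w)}$, let $\bar w$ be the mean of $w$, and write $\rho(S)=\sum_{j\in S}\rho_{jj}$. In a round that does not exit, $\rho(S)\ge B^{-4}/2$ and $|S|\le2n\rho(S)/B^2$. By (F4), the update multiplies $Z$ by at most $1-(1-e^{-1})\rho(S)$. So $\log Z$ drops by at least $\rho(S)/2$, while $\bar w$ rises by at most $2\rho(S)/(\beta B^2)$. At all times, therefore,
\begin{equation}\label{eq:wbar}
\bar w\le\frac4{\beta B^2}\big(\log Z(0)-\log Z(w)\big),\qquad\log Z(0)\le2\beta B .
\end{equation}
Let $\omega$ have unimodular entries with $\ip\omega x=\|x\|_1\ge\mu^{-2}$. By Lemma~\ref{lem:Y}, $\ip\omega{Y\omega}\ge\mu^{-4}-CB^{-3}\ge0$. Also $\log Z(w)\ge\beta(\ip\omega{Y\omega}-\bar w)$. Inserting this into \eqref{eq:wbar} gives $\bar w\le4B^{-2}(2B+\bar w)$, so $\bar w\le16/B$. Hence
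\begin{equation}\label{eq:Z}
\log Z(w)\ge\beta(\mu^{-4}-C/B)\ge0 .
\end{equation}
It follows that there are at most $8B^6\log n$ updates. Thus $\|w\|_\infty\le8B^5$ and $\|M\|\le\Lambda:=9B^6\log n$.

(ii) \emph{The vector $t$ is correlated with $x$.} Consider the last round. The entropy of $\rho$ is at most $\log n$, and $w\ge0$. So
\[
\log Z(w)=\tr(\rho M)-\tr(\rho\log\rho)\le\beta\tr(\rho Y)+\log n .
\]
By \eqref{eq:Z}, $\tr(\rho Y)\ge\mu^{-4}-C/B$. Let $P$ be the coordinate projector onto $S^c$. Since $\rho(S)\le2B^{-4}$, the Cauchy--Schwarz inequality gives $\|\rho-P\rho P\|_*\le2\sqrt{\rho(S)}\le3B^{-2}$. The diagonal of $P\rho P$ is at most $2B^2/n$. By $\|Y\|\le B$, (F3) and Lemma~\ref{lem:Y},
\[
\ip x{P\rho Px}\ge\tr(P\rho PY)-C/B\ge\mu^{-4}-C/B\ge\mu^{-4}/2 .
\]
Let $t'=\sqrt n\,PHg$. Then $\ip x{t'}$ is a complex Gaussian variable of variance at least $\mu^{-4}/4$, and each entry of $t'$ has variance at most $4B^2$. By \eqref{eq:clip}, $\E\|t'-t\|_2^2\le CB^{-2}$. So with probability at least $0.999$,
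\[
|\ip xt|\ge c\mu^{-2}-C/B\ge1/B,\qquad\|t\|_\infty\le B^3 .
\]

(iii) \emph{The power step has an error without peaks.} The vector $t$ is independent of the last $L_1$ masks, and we condition on it. Put $T_{jpqr}=\sum_k\bar F_{kj}F_{kp}\bar F_{kq}F_{kr}$. Unitarity and $|F_{kj}|^2=1/n$ give
\[
T_{jpqq}=\delta_{jp}/n,\qquad\sum_r|T_{jpqr}|^2=n^{-2}.
\]
For one mask $d$, we have
\[
\big[A^*\big((|Ax|^2-1)\circ At\big)\big]_j=\bar d_j\sum_{p\ne q}\sum_rT_{jpqr}\,d_p\bar d_qd_r\,x_p\bar x_qt_r .
\]
The terms with $r=q$ sum to $\ip xtx_j-|x_j|^2t_j/n$. Let $X_j$ be the sum of the other terms. In these $q\notin\{p,r\}$, so $\E X_j=0$. The monomials $d_p\bar d_qd_r$ are orthonormal, apart from the symmetry between $p$ and $r$. Therefore
\[
\E|X_j|^2\le2\sum_{p,q,r}|T_{jpqr}|^2|x_p|^2|x_q|^2|t_r|^2\le2\|t\|_\infty^2 .
\]
By (F1), $\E|X_j|^4\le C\|t\|_\infty^4$. The average of $L_1$ independent copies of $X_j$ then has fourth moment at most $CB^{12}/L_1^2$. The vector with entries $|x_j|^2t_j/n$ has $\|\cdot\|_4$-norm at most $B^3n^{-1/4}$. The noise contributes a vector of $\|\cdot\|_2$-norm at most $\epsilon\|t\|_2$. By Markov's inequality, with probability at least $0.999$,
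\[
\hat x=\ip xt\,x+\hat e+\hat e',\qquad\|\hat e\|_4\le CB^3(L_1^{-1/2}+n^{-1/4})\le CB^{-5},\qquad\|\hat e'\|_2\le B^3\epsilon .
\]
Dividing by $\ip xt$ gives \eqref{eq:anchor} with $\xi=B^4\epsilon$.

(iv) \emph{Implementation.} Let $\pi$ be the Taylor polynomial of $e^{s/2}$ of degree $\lceil C\Lambda\rceil$. For large $C$, it has relative error at most $1\%$ on $[-\Lambda,\Lambda]$. In each round, apply $\pi(M)$ to $C\log n$ new Gaussian vectors. With probability at least $1-n^{-10}$, the mean squared moduli of the entries estimate all diagonal entries of $\pi(M)^2$ to within $10\%$. Let $\hat Z$ be the sum of these estimates. Dividing the estimates by $\hat Z$ gives valid numbers $\hat\rho_j$, and $H=\pi(M)/\hat Z^{1/2}$ is a valid operator.

One multiplication by $M$ costs $O(L_1n\log n)$ operations. There are $O(B^6\log n)$ rounds, each with $O(B^6\log^2n)$ multiplications. The total cost is $\mu^Cn\log^4n$, and all failure probabilities sum to less than $0.005$.
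\end{proof}

\section{Discussion and Future Direction}\label{sec:disc}
We have shown that a bounded number of random phase masks allows stable recovery, in almost linear time, of any signal that is not approximately sparse. The tangent space step makes the iterations cheap at a second order loss. The trim keeps the error in a set on which the conditioning degrades more slowly than any power of the accuracy. The constants in the proofs are very large and have not been optimized, and we report no numerical experiments.

Three questions remain. The first concerns approximately sparse signals. Phase masks cannot identify all of them, but masks with a continuously distributed modulus might, and we do not know whether boundedly many such masks allow efficient recovery. The second concerns masks with finitely many values, for which Lemma~\ref{lem:linear} fails at small scales. The third is whether one draw of the masks works for all signals in A1 at once, since our guarantee is for each fixed signal.

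\end{document}
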